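\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large Inflationary magnetogenesis to all orders\\[2mm] in the derivative expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm
\centerline{\large Abstract}
\vskip 0.4cm
\noindent
The effective theory of inflationary magnetogenesis is extended from four derivatives to any number of derivatives, with or without parity. On a homogeneous, conformally flat background an explicit redefinition of the vector potential removes all the higher terms, order by order, at the price of renormalizing two functions of time: the gauge coupling and the axial coupling. During a de Sitter stage with power-law couplings the large-scale hypermagnetic spectrum then follows in closed form. Its slope is not corrected at any order, and its degree of circular polarization is $\tanh\pi\xi_*$, where $\xi_*$ is fixed by an algebraic recursion. We give the linear contribution of every dispersive term, and the nonlinear contributions through ten derivatives. For arbitrary smooth dispersive susceptibilities the series is proved to be asymptotic to the exact spectrum.
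\newpage

The amplification of the hypercharge fields during inflation is usually computed from the first two terms of the Lagrangian density
\begin{equation}
{\mathcal L}=\sqrt{-G}\,\biggl[-\frac{\lambda(\phi)}{16\pi}Y_{\alpha\beta}Y^{\alpha\beta}
-\frac{\overline{\lambda}(\phi)}{16\pi}Y_{\alpha\beta}\widetilde{Y}^{\alpha\beta}
+\sum_{n\geq1}\frac{{\mathcal L}_n}{M^{2n}}\biggr],
\label{LAG}
\end{equation}
where $\phi$ is the inflaton in units of a heavy mass $M$ \cite{RAT,AS,CS}. In an effective theory \cite{WEI} all the remaining terms are also present. We take ${\mathcal L}_n$ to be an arbitrary finite sum of scalars and pseudoscalars with $2n+2$ derivatives and with smooth $\phi$-dependent coefficients. Each of them contains two gauge field strengths, any number of Riemann tensors and of inflaton gradients, and covariant derivatives of all these factors.\footnote{The field strength counts as one derivative and the Riemann tensor as two. We assume that the action is even in $Y_{\alpha\beta}$ and that $Y_{\alpha\beta}$ vanishes on the background. Only the bilinear terms then enter the linear evolution, and there is no mixing with the fluctuations of the metric or of the inflaton.}

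The case $n=1$ was studied by Giovannini \cite{GIO}, who listed fourteen terms and found that they split the hyperelectric and hypermagnetic susceptibilities $\chi_E$ and $\chi_B$. The splitting was absorbed in a new time coordinate, $ds=(\chi_B/\chi_E)\,d\tau$, and the gauge spectra were estimated in this way. The effective actions of Refs.~\cite{MPP,KNNS} allow more general time-dependent coefficients, but they also carry only one derivative on each vector potential. This restriction is essential for the change of time coordinate. Starting with six derivatives the phase velocity depends on the wavenumber and on the helicity, and no single time coordinate makes it equal to one. Higher time derivatives are also outside the general bounds of Refs.~\cite{FM,GK}, and are mentioned in Ref.~\cite{GK} as a possible way to obtain larger fields. Two related problems have been studied beyond the lowest order. The Drummond--Hathrell action \cite{DH} has been extended to all orders in derivatives to analyze photon propagation without an inflaton \cite{SHO,HS}. For the tensor modes of the geometry the redundant operators have been classified through four derivatives \cite{CGNV,BCCV,BC}.

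Our main result is the following. {\em For any choice of the ${\mathcal L}_n$, and for any history of the scale factor and of the inflaton, a linear redefinition of the vector potential reduces Eq.~(\ref{LAG}) to its first two terms, to all orders in $M^{-2}$. The couplings $\lambda$ and $\overline{\lambda}$ are replaced by two functions of time that depend neither on the wavenumber nor on the helicity.} We shall first construct the redefinition and check that it preserves the vacuum. We shall then compute the spectra for a de Sitter stage, and finally bound the error made by truncating the expansion. Until that last step, all equalities are understood order by order in $M^{-2}$.

Let $G_{\mu\nu}=a^2(\tau)\eta_{\mu\nu}$ and $\phi=\phi(\tau)$. A derivative with respect to $\tau$ is denoted by a prime or by $\partial$. The longitudinal electric field decouples by rotational invariance, and the Gauss constraint sets it to zero at each order. In the Coulomb gauge we are left with the amplitudes $A_h$ of the two helicities $h=\pm$. On them the curl acts as multiplication by $\kappa=hk$ and the Laplacian as multiplication by $-\kappa^2$. In terms of $\chi=\sqrt{\lambda/4\pi}$ and $f_h=\chi A_h$ the action is
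\begin{equation}
S=-\frac12\sum_{h}\int d^3k\int d\tau\, f_h^{*}\,K\,f_h,\qquad K=K_0+\sum_{n\geq1}\frac{K_n}{M^{2n}},
\label{ACT}
\end{equation}
\begin{equation}
K_0=\partial^2+Q_0,\qquad Q_0=\kappa^2+\kappa\,w+u,\qquad w=\frac{\theta'}{\chi^2},\qquad u=-\frac{\chi''}{\chi}.
\label{K0}
\end{equation}
Here $\theta=\overline{\lambda}/4\pi$, with a suitable choice of orientation. Each $K_n$ is a real differential operator in $\tau$ and a polynomial in $\kappa$. It can be taken symmetric, $K_n^\dagger=K_n$, where the adjoint is defined by integration by parts. When $f_\pm$ are the mode functions, the comoving hypermagnetic spectrum and its gyrotropic part are
\begin{equation}
P_B=\frac{k^5}{4\pi^2}\bigl(|f_+|^2+|f_-|^2\bigr),\qquad
P_B^{(G)}=\frac{k^5}{4\pi^2}\bigl(|f_+|^2-|f_-|^2\bigr).
\label{PS}
\end{equation}

General covariance restricts the form of $K_n$. Let $\Box=\partial^2+\kappa^2$, and let ${\mathcal F}_d$ be the space spanned by the operators
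\begin{equation}
C(\tau)\,\kappa^{l}\,\partial^{i}\,\Box^{r},\qquad l+i+r\leq d,
\label{FD}
\end{equation}
so that $\Box$ counts only once. The identities $\partial\, C=C\partial+C'$ and $\Box\, C=C\,\Box+2C'\partial+C''$ show that ${\mathcal F}_d{\mathcal F}_{d'}\subset{\mathcal F}_{d+d'}$ and that ${\mathcal F}_d^\dagger={\mathcal F}_d$. Clearly $K_0\in{\mathcal F}_1$, and we claim that $K_n\in{\mathcal F}_{n+1}$.

To see this, express the connection and the curvature through the derivatives of $a$. Every derivative acting on $a$ or on $\phi$ produces a factor of the constant vector $\ell_\mu=\partial_\mu\tau$. A term of ${\mathcal L}_n$ thus becomes a sum of functions of $\tau$ multiplied by Lorentz contractions of two polarizations and of $2n+2$ vectors. Each vector is either $\ell$ or one of the flat gradients $D_1$, $D_2$ acting on the two potentials. These vectors lie in the plane spanned by the time direction and by $\vec{k}$, while the polarizations are orthogonal to that plane. Since pairs of Levi-Civita symbols can be eliminated, the polarizations must either be contracted with each other or both enter a single Levi-Civita symbol. The other vectors are therefore grouped in $n+1$ pairs, and each pair is one of
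\begin{equation}
\begin{gathered}
\ell\cdot\ell=1,\qquad \ell\cdot D_{1,2}=\partial_{1,2},\qquad D_{1,2}^2=\Box_{1,2},\qquad \ell\wedge D_{1,2}\propto\kappa,\\
2D_1\cdot D_2=(\partial_1+\partial_2)^2-\Box_1-\Box_2,\qquad D_1\wedge D_2\propto\kappa\,(\partial_1+\partial_2).
\end{gathered}
\end{equation}
The total time derivative $\partial_1+\partial_2$ can be moved onto the coefficient. Each pair then supplies at most one factor $\kappa$, $\partial$ or $\Box$. Further integrations by parts and the rescaling by $\chi$ do not change this counting, which proves the claim.

The first part of the redefinition removes the higher time derivatives. This is the usual reduction of order \cite{WEI}, but we need to keep track of the powers of $\kappa$. Using $\partial^2=\Box-\kappa^2$, an element of ${\mathcal F}_d$ can be written as $\sum_r(\alpha_r+\beta_r\partial)\Box^r$, where $\alpha_r$ and $\beta_r$ are polynomials in $\kappa$ of degrees at most $d-r$ and $d-r-1$. The representation is unique because its terms have different orders in $\partial$. A real symmetric operator has even order, so its highest term is of the form $\alpha_r\Box^r$. If $r\geq1$ we subtract
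\begin{equation}
{\mathcal G}^\dagger K_0+K_0\,{\mathcal G},\qquad {\mathcal G}=\tfrac12\,\alpha_r\Box^{r-1}\in{\mathcal F}_{d-1}.
\end{equation}
The remainder is symmetric, belongs to ${\mathcal F}_d$ and has lower order. After finitely many subtractions we obtain $K_n={\mathcal G}_n^\dagger K_0+K_0{\mathcal G}_n+Q_n$, where ${\mathcal G}_n\in{\mathcal F}_n$ and $Q_n$ is a function. The substitution $f\to(1-M^{-2n}{\mathcal G}_n)f$ replaces $K_n$ by $Q_n$. It leaves the lower orders unchanged, and it keeps every higher order $n'$ symmetric and in ${\mathcal F}_{n'+1}$. By induction there is an operator $R=1+{\mathcal O}(M^{-2})$ such that
\begin{equation}
K=R^\dagger(\partial^2+Q)R,\qquad Q=Q_0+\sum_{n\geq1}\frac{Q_n(\tau,\kappa)}{M^{2n}},\qquad \deg_\kappa Q_n\leq n+1.
\label{LOC}
\end{equation}
However many terms ${\mathcal L}_n$ contains, the reduced equation involves at most $n+2$ functions of time at that order. For the fourteen terms of Ref.~\cite{GIO} this number is three.

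The second part of the redefinition gives each mode its own time coordinate $y(\tau,\kappa)$. The Liouville substitution $Rf=F(y)/\sqrt{y'}$ turns $\int d\tau\,(Rf)^*(\partial^2+Q)Rf$ into $\int dy\,F^*(\partial_y^2+Q_*)F$, provided that
\begin{equation}
Q(\tau,\kappa)=y'^{\,2}\,Q_*(y,\kappa)+\frac12\{y,\tau\},\qquad \{y,\tau\}=\frac{y'''}{y'}-\frac32\biggl(\frac{y''}{y'}\biggr)^2 .
\label{LIO}
\end{equation}
We demand that $Q_*=\kappa^2+\kappa\,w_*(y)+u_*(y)$, with the same $w_*$ and $u_*$ for all the modes. At lowest order $y=\tau$, $w_*=w$ and $u_*=u$. Suppose that Eq.~(\ref{LIO}) has been solved below order $n$, and that the term of order $n'<n$ in $y$ is a polynomial in $\kappa$ of degree at most $n'-1$. Call $g$, $w_n$ and $u_n$ the coefficients of $M^{-2n}$ in $y$, $w_*$ and $u_*$. They obey
\begin{equation}
{\mathcal D}g+\kappa\,w_n+u_n=\sum_{j=0}^{n+1}\rho_j(\tau)\,\kappa^j,\qquad
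{\mathcal D}g=\tfrac12 g'''+2Q_0\,g'+Q_0'\,g .
\label{HOM}
\end{equation}
The right-hand side is the sum of $Q_n$ and of known products of lower-order terms. Each product contains either two corrections to $y$ and at most $\kappa^2$, or at least one correction to $y$ and a correction to $\kappa w_*+u_*$. Its degree is therefore at most $n$. We now set $g=\sum_{j=0}^{n-1}g_j\kappa^j$ and define
\begin{equation}
{\mathcal D}_w=2w\,\partial+w',\qquad {\mathcal D}_u=\tfrac12\partial^3+2u\,\partial+u'.
\end{equation}
Since ${\mathcal D}=2\kappa^2\partial+\kappa{\mathcal D}_w+{\mathcal D}_u$, Eq.~(\ref{HOM}) becomes a triangular system:\footnote{The same operators generate the Jaulent--Miodek hierarchy of isospectral flows for energy-dependent potentials \cite{JM}. The idea of removing a propagation speed by a change of time is used for the tensor modes in Ref.~\cite{CGNV} and for the gauge fields in Ref.~\cite{GIO}.}
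\begin{equation}
\begin{gathered}
g_j(\tau)=\frac12\int_{\tau_f}^{\tau}\bigl(\rho_{j+2}-{\mathcal D}_w\,g_{j+1}-{\mathcal D}_u\,g_{j+2}\bigr)\,d\tau_1,\qquad j=n-1,\ldots,0,\\
w_n=\rho_1-{\mathcal D}_w\,g_0-{\mathcal D}_u\,g_1,\qquad u_n=\rho_0-{\mathcal D}_u\,g_0 ,
\end{gathered}
\label{REC}
\end{equation}
where $g_n=g_{n+1}=0$ and $\tau_f$ is any reference time. This completes the induction. After expanding $F(y)$ around $y=\tau$, the two substitutions combine into an operator $T=1+{\mathcal O}(M^{-2})$ with
\begin{equation}
f=TF=R^{-1}\bigl[F(y)/\sqrt{y'}\,\bigr],\qquad T^\dagger K\,T=K_*\equiv\partial^2+\kappa^2+\kappa\,w_*+u_* .
\label{MAIN}
\end{equation}
At each order $T$ is a polynomial in $\partial$ and in the curl.

It remains to identify the new couplings. At $\kappa=0$ a constant vector potential has no field strength, so that $K\chi=0$. Hence $K_*T^{-1}\chi=0$ at $\kappa=0$, and we can set
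\begin{equation}
\chi_*=T^{-1}\chi\,\big|_{\kappa=0},\qquad u_*=-\frac{\chi_*''}{\chi_*},\qquad \theta_*'=\chi_*^2\,w_* .
\label{CHI}
\end{equation}
Comparison with Eq.~(\ref{K0}) shows that $K_*$ describes the two-derivative theory with $\lambda_*=4\pi\chi_*^2$ and $\overline{\lambda}_*=4\pi\theta_*$. This proves the result stated above. For $n=1$ the coordinate $y$ does not depend on $\kappa$, and for the action of Ref.~\cite{GIO} it reduces to $s$. No further reduction is possible in general. Indeed, small and localized $w_*$ and $u_*$ produce, up to a phase, the Bogoliubov coefficients $(2k)^{-1}\int(\pm k w_*+u_*)e^{-2ik\tau}d\tau$, and these determine both functions.

To compare the spectra of the two theories we must also compare their vacua. Let inflation take place for $\tau\leq\tau_f<0$, with a non-increasing Hubble rate $H$ that grows at most as a power of $|\tau|$ towards the past. We assume that, for all $r\geq0$,
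\begin{equation}
|\partial^r w|+|\partial^r(\chi'/\chi)|\leq \mathrm{const}\,|\tau|^{-1-r},\qquad
|\partial^r C_{nli}|\leq \mathrm{const}\,H^{2n}|\tau|^{l+i-2-r},
\label{BND}
\end{equation}
where $C_{nli}$ is the coefficient of $\kappa^l\partial^i$ in $K_n$. These are the natural sizes when the background varies on the Hubble time scale and the couplings of ${\mathcal L}_n$ are at most of order $\lambda$. Products and derivatives respect this dimensional counting. So do the integrals in Eq.~(\ref{REC}): the integrand is ${\mathcal O}(H^{2n}|\tau|^j)$ with $j\geq0$, and hence $g_j={\mathcal O}(H^{2n}|\tau|^{j+1})$. It follows that the terms of order $n$ in $\chi_*/\chi$ and in $\tau w_*$ are ${\mathcal O}(H^{2n}/M^{2n})$, {\em with constants that do not depend on the number of $e$-folds}.

The Bunch--Davies mode is the solution that has, at each order, the form $e^{-ik\tau}b(\tau)$ with a non-oscillating $b$. By this we mean that $\partial^rb={\mathcal O}(|\tau|^{q-r})$ in the far past, for some $q$ and for all $r$. The condition excludes the negative-frequency solution of $K_0$ at every order, so it fixes the mode up to a constant factor. By Eq.~(\ref{BND}) the coefficients of $T$ are non-oscillating, and $T$ preserves the condition. The modulus of the constant is fixed by the Klein--Gordon product, that is, by the bilinear form whose time derivative is $f_1^*Kf_2-(Kf_1)^*f_2$. The products associated with $K$ and $K_*=T^\dagger KT$ differ by the boundary terms produced in moving $T^\dagger$. These are linear in $Kf_{1,2}$ and their derivatives, and vanish on solutions. Thus $T$ maps the normalized vacuum modes of $K_*$ onto those of $K$.

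Suppose in particular that the $K_n$ with $n\geq1$ are switched off for $\tau\geq\tau_f$. Then $T=1$, $\chi_*=\chi$ and $w_*=w$ at those times. {\em All the post-inflationary electric, magnetic and gyrotropic spectra of the two theories therefore coincide.} If the higher terms are still present, the spectra follow from $f=TF$.

We now carry out the construction for a de Sitter stage. We assume that $\phi$ is linear in the number of $e$-folds and that $\lambda$, $d\overline{\lambda}/d\phi$ and the couplings in ${\mathcal L}_n$ are all proportional to the same exponential of $\phi$. At leading order in slow roll this covers the generic situation of Ref.~\cite{GIO} with a power-law coupling, as well as the helical models of Refs.~\cite{AS,CS}. We have
\begin{equation}
\chi\propto(-\tau)^\gamma,\quad w=\frac{2\xi}{\tau},\quad L=\gamma(\gamma-1),\quad z=-\kappa\tau,\quad \delta=\frac{H^2}{M^2},
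\end{equation}
with arbitrary constants $\gamma$ and $\xi$. The two helicities correspond to the two signs of $z$. By scale invariance $\tau^2K$ and $R$ are, at each order, polynomials in $z$ and $\tau\partial$. At $\kappa=0$ the function $R\chi$ is then proportional to $\chi$, and it is annihilated by $\partial^2+Q$. The double pole of $Q$ is therefore not corrected, and Eq.~(\ref{LOC}) can be written as
\begin{equation}
\frac{Q}{\kappa^2}=v^2\biggl[1-\frac{2\zeta}{vz}-\frac{L}{(vz)^2}+\sum_{j\geq1}c_j\,(vz)^j\biggr].
\label{QDS}
\end{equation}
Here $v=1+{\mathcal O}(\delta)$ and $\zeta=\xi+{\mathcal O}(\delta)$, while the bound on the degree gives $c_j={\mathcal O}(\delta^{j+1})$. Dispersion thus begins with the parity-odd coefficient $c_1$, at six derivatives.

The integrals in Eq.~(\ref{REC}) can now be taken from $\tau_f=0$, so that $g_j\propto\tau^{j+1}$. Then $x=-\kappa y$ depends only on $z$, and $\chi_*\propto\chi$ and $w_*=2\xi_*/\tau$ with a constant $\xi_*$. Equation (\ref{LIO}) becomes
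\begin{equation}
\frac{Q}{\kappa^2}=\biggl(\frac{dx}{dz}\biggr)^2\biggl[1-\frac{2\xi_*}{x}-\frac{L}{x^2}\biggr]+\frac12\{x,z\},\qquad x=Nz+{\mathcal O}(z^2).
\label{XZ}
\end{equation}
The constants $\xi_*$ and $N$ are the same for both helicities. With $m=|\gamma-1/2|$, the vacuum modes of $K_*$ are the Whittaker functions
\begin{equation}
F_h=\frac{e^{h\pi\xi_*/2}}{\sqrt{2k}}\;W_{-ih\xi_*,\,m}\bigl(-2i|x|\bigr),
\label{WHI}
\end{equation}
and Eq.~(\ref{MAIN}) gives $f_h$, and hence the electric and magnetic fields, at all times. For $m>0$ and $\varrho\to0$ one has $W_{\nu,m}(\varrho)\simeq\varrho^{1/2-m}\,\Gamma(2m)/\Gamma(1/2+m-\nu)$ \cite{OLV}. On this leading power $R$ acts as multiplication by a constant $\sqrt{Z}$, which is obtained by setting $z=0$ and $\tau\partial=1/2-m$ in $R$. For $k|\tau|\to0$ we find, to all orders in $\delta$,
\begin{equation}
P_B=\frac{k^4}{4\pi^2}\,\frac{\Gamma^2(2m)\,\cosh\pi\xi_*}{|\Gamma(1/2+m+i\xi_*)|^2}\,\frac{(-2k\tau)^{1-2m}}{Z\,N^{2m}},
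\qquad \frac{P_B^{(G)}}{P_B}=\tanh\pi\xi_* .
\label{SPEC}
\end{equation}
The slope $5-2m$ is that of the two-derivative theory. The infinitely many couplings of Eq.~(\ref{LAG}) enter only through $\xi_*$ and the normalization $ZN^{2m}$.

The computation of $\xi_*$ and $N$ is algebraic. The rescaling $vz\to z$ sets $v=1$ and extracts a factor $v$ from $N$. We then expand around $1-2\zeta/z-L/z^2$. In the variable $z$, the operator ${\mathcal D}$ of Eq.~(\ref{HOM}) acts as
\begin{equation}
\tfrac12{\mathcal D}z^{j+1}=(j+1)z^j-(2j+1)\zeta z^{j-1}-j\Bigl(L-\frac{j^2-1}{4}\Bigr)z^{j-2}.
\label{KRA}
\end{equation}
For $j\geq-1$ there is consequently a unique decomposition $z^j={\mathcal D}x_j+p_j/z$, in which $x_j=r_jz+{\mathcal O}(z^2)$ is a polynomial. Equation (\ref{KRA}) gives
\begin{equation}
(j+1)\,p_j=(2j+1)\,\zeta\,p_{j-1}+j\Bigl(L-\frac{j^2-1}{4}\Bigr)p_{j-2},\qquad j\geq1,
\label{PJ}
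\end{equation}
with $p_{-1}=1$ and $p_0=\zeta$. The $r_j$ obey the same recurrence with $r_{-1}=0$ and $r_0=1/2$. The first few are listed in Tab.~\ref{TAB}. Equation (\ref{PJ}) is the Kramers--Pasternack relation for the hydrogenic moments \cite{PAS}, continued to an imaginary principal quantum number. It is also the recurrence of the continuous Hahn polynomials with parameters $(\gamma,1-\gamma,1-\gamma,\gamma)$ \cite{KLS}, so that
\begin{equation}
p_j=\Bigl(\frac{i}{2}\Bigr)^{j+1}(2\gamma)_{j+1}\;{}_3F_2\bigl(-j-1,\,j+2,\,\gamma+i\zeta;\;1,\,2\gamma;\;1\bigr).
\end{equation}
Here $(2\gamma)_{j+1}$ is the Pochhammer symbol, and the product is understood as a polynomial in $\gamma$. By Eq.~(\ref{XZ}), a term $c_jz^j$ shifts $\xi_*$ by $-c_jp_j/2$ and $\ln N$ by $c_jr_j$ at linear order.

\begin{table}
\begin{center}
\caption{The polynomials entering Eqs.~(\ref{XI}) and (\ref{NN}). The second column is the smallest number of derivatives that can generate $c_j$.}
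\label{TAB}
\vskip 0.3cm
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$j$ & derivatives & $p_j$ & $r_j$\\ \hline
$1$ & $6$ & $(3\zeta^2+L)/2$ & $3\zeta/4$\\ \hline
$2$ & $8$ & $\zeta(5\zeta^2+3L-1)/2$ & $(15\zeta^2+4L-3)/12$\\ \hline
$3$ & $10$ & $[35\zeta^4+5(6L-5)\zeta^2+3L(L-2)]/8$ & $5\zeta(21\zeta^2+11L-15)/48$\\ \hline
\end{tabular}
\end{center}
\end{table}

Through order $\delta^4$ the only nonlinear contribution is $c_1^2$. To find it we keep only $c_1$ and insert $x=Nz(1+\alpha z+\beta z^2)$ in Eq.~(\ref{XZ}), with $\alpha={\mathcal O}(c_1)$ and $\beta={\mathcal O}(c_1^2)$. Up to ${\mathcal O}(c_1^3)$ the powers $z^2$, $z$, $1$ and $1/z$ give
\begin{equation}
\begin{gathered}
4\alpha^2+6\beta=0,\qquad 4N^2\alpha-2N\xi_*(\alpha^2+5\beta)=c_1,\\
N^2-6N\xi_*\alpha-L(4\beta-\alpha^2)+3(\beta-\alpha^2)=1,\qquad N\xi_*+L\alpha=\zeta .
\end{gathered}
\end{equation}
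These equations yield $\alpha=c_1/4-43\zeta c_1^2/96$ and $N^2=1+3\zeta c_1/2-(129\zeta^2+29L-15)c_1^2/48$. Restoring $v$ and the other $c_j$ we obtain
\begin{align}
\xi_*&=\zeta-\frac12\sum_{j\geq1}c_j\,p_j+\frac{5}{32}\,c_1^2\,\zeta\,(14\zeta^2+6L-1)+\ldots,\label{XI}\\
\ln N&=\ln v+\sum_{j\geq1}c_j\,r_j-\frac{1}{96}\,c_1^2\,(183\zeta^2+29L-15)+\ldots\label{NN}
\end{align}
The omitted terms are nonlinear in the $c_j$ and are ${\mathcal O}(\delta^5)$; they follow from Eq.~(\ref{XZ}) in the same way. For large $\zeta$ we have $p_j\simeq\zeta^{j+1}(2j+1)!!/(j+1)!$, while $P_B$ grows as $e^{2\pi\xi_*}$. The coefficient $c_j$ then changes $\ln P_B$ by an amount of order $(\xi\delta)^{j+1}$, rather than $\delta^{j+1}$.

All the $c_j$ do occur at the order allowed by Eq.~(\ref{LOC}). Let $V_\alpha$ be either $Y_{\alpha\mu}\partial^\mu\phi$ or $\widetilde{Y}_{\alpha\mu}\partial^\mu\phi$. Let $({\mathcal C}V)^\alpha=E^{\alpha\beta\mu\nu}\partial_\beta\phi\,\nabla_\mu V_\nu$, where $E^{\alpha\beta\mu\nu}$ is the Levi-Civita tensor. The covariant operators $\lambda\,V_\alpha({\mathcal C}^jV)^\alpha$ have $2j+4$ derivatives. On the background $V$ is proportional to the electric or to the magnetic field, and ${\mathcal C}$ to the curl. With arbitrary coefficients these operators give
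\begin{equation}
S=\frac12\sum_h\int d^3k\int d\tau\,\chi^2\Bigl[\varepsilon_E\,|A_h'|^2-\bigl(\kappa^2\varepsilon_B+\kappa\,w\bigr)|A_h|^2\Bigr],
\label{DISP}
\end{equation}
where $\varepsilon_E=1+\sum_{j\geq0}e_jz^j$ and $\varepsilon_B=1+\sum_{j\geq0}b_jz^j$, with independent $e_j,\,b_j={\mathcal O}(\delta^{j+1})$. In this case we can take $R=\sqrt{\varepsilon_E}$, so that $Z=1+e_0$ and
\begin{equation}
\frac{Q}{\kappa^2}=\frac{\varepsilon_B}{\varepsilon_E}-\frac{2\xi+\gamma\,\partial_z\varepsilon_E}{z\,\varepsilon_E}-\frac{L}{z^2}-\frac{\partial_z^2\sqrt{\varepsilon_E}}{\sqrt{\varepsilon_E}} .
\label{QEB}
\end{equation}
If only $e_0$ and $b_0$ are present we are back to four derivatives, with $N=\sqrt{\varepsilon_B/\varepsilon_E}$ and $\xi_*=\xi/\sqrt{\varepsilon_E\varepsilon_B}$. The six-derivative terms give, at linear order, $c_1=b_1-e_1$ and $\zeta=\xi+e_1(\gamma/2-\xi^2)$. Therefore
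\begin{equation}
\xi_*=\xi+\frac{e_1}{4}\bigl[\gamma(\gamma+1)-\xi^2\bigr]-\frac{b_1}{4}\bigl[\gamma(\gamma-1)+3\xi^2\bigr].
\label{SIX}
\end{equation}
A varying gauge coupling thus converts birefringence into a scale-independent degree of circular polarization, even when $\xi=0$. For instance, for the flat magnetic spectrum with $\gamma=-2$ one finds $P_B^{(G)}/P_B\simeq\pi(e_1-3b_1)/2$. Equation (\ref{SIX}) passes two checks at $\xi=0$. It is invariant under electric-magnetic duality, which acts as $\gamma\to-\gamma$ and $e_1\leftrightarrow-b_1$. Furthermore, for $\gamma=-1$ the action (\ref{DISP}) is that of the tensor modes. There $e_1$ drops out and only $b_1$ polarizes the spectrum, as found in Refs.~\cite{CGNV,BC}.

For a purely axial coupling ($\gamma=0$) the result is simpler still. Since $L=0$, the residues of Eqs.~(\ref{XZ}) and (\ref{QEB}) at $z=0$ give $ZN\xi_*=\xi$ to all orders. Using $|\Gamma(1+i\xi_*)|^2=\pi\xi_*/\sinh\pi\xi_*$, Eq.~(\ref{SPEC}) becomes
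\begin{equation}
P_B=\frac{k^4}{8\pi^3}\,\frac{\sinh2\pi\xi_*}{\xi}.
\end{equation}
For any $\varepsilon_E$ and $\varepsilon_B$, the only change from the two-derivative formula is the replacement of $\xi$ by $\xi_*$ in the numerator.

We next show that these series approximate the exact solutions of a dispersive theory. Let $\varepsilon_E$ and $\varepsilon_B$ in Eq.~(\ref{DISP}) be any smooth positive functions of $\delta$ and of $t=\delta z$, defined for $|t|\leq t_1$ and equal to $1$ at $t=\delta=0$. They need not be analytic, nor close to $1$ elsewhere.\footnote{In terms of the physical momentum, $|t|=(k/a)H/M^2$. The analogous combination controls the refractive index of quantum electrodynamics in curved space \cite{HS}. The argument below holds equally with $\delta=H/M$ and $|t|=k/(aM)$.} Let each mode start at $|t|=t_1$ in the adiabatic vacuum of order $J\geq1$. This means that $Rf$ has the canonical Wronskian and that its logarithmic derivative in $z$ agrees with the positive-frequency WKB series through $\delta^J$. {\em For fixed $\xi$ and $m>0$, the exact late-time power in each helicity then agrees with Eq.~(\ref{SPEC}) up to a relative error ${\mathcal O}(\delta^J|\ln\delta|)$, when $\xi_*$ and $N$ are truncated after order $\delta^{J-1}$.} The proof uses the method of comparison equations \cite{OLV}; formal reductions to the Whittaker equation are also known in exact WKB analysis \cite{KOI,KKKT}.

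With $x=X(t)/\delta$ and the potential (\ref{QEB}), Eq.~(\ref{XZ}) reads
\begin{equation}
\Omega(t,\delta)-\frac{2\delta\,v\zeta}{t}-\frac{\delta^2L}{t^2}
=X_t^2\biggl[1-\frac{2\delta\,\xi_*}{X}-\frac{\delta^2L}{X^2}\biggr]+\frac{\delta^2}{2}\{X,t\},
\label{UNI}
\end{equation}
where $X_t=\partial_tX$, the function $\Omega$ is smooth, $\Omega(t,0)>0$ and $\Omega(0,0)=1$. Expand $X=\sum\delta^nX_n$ and $\xi_*=\sum\delta^n\xi_n$, with $X_n(0)=0$ and $X_0=\int_0^t\sqrt{\Omega(t',0)}\,dt'$. The double poles on the two sides cancel. At order $n\geq1$ we are left with
\begin{equation}
2\,\partial_tX_0\,\partial_tX_n-2\,\xi_{n-1}\frac{(\partial_tX_0)^2}{X_0}=\frac{\sigma_n(t)}{t},
\end{equation}
where $\sigma_n$ is smooth and is known from the lower orders. The choice $\xi_{n-1}=-\sigma_n(0)/2$ cancels the pole, and $X_n$ is then smooth on the whole interval. Expanding $X(\delta z)/\delta$ at fixed $z$ gives a solution of Eq.~(\ref{XZ}) that is polynomial at each order. By Eq.~(\ref{KRA}) such a solution is unique, so $\xi_*$ and $N=X_t(0)$ are the series constructed before.

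Now truncate $X$ after $X_J$ and $\xi_*$ after $\xi_{J-1}$. For small $\delta$ we have $X_t>0$, and Eq.~(\ref{UNI}) holds up to ${\mathcal O}(\delta^{J+1}/|t|)$. Take $h=+$, the other helicity being identical after a reflection, and omit the factor $1/\sqrt{2k}$. The exact function $\widehat{F}=\sqrt{X_t}\,Rf$ obeys
\begin{equation}
\frac{d^2\widehat{F}}{dx^2}+\biggl[1-\frac{2\xi_*}{x}-\frac{L}{x^2}+\Delta(x)\biggr]\widehat{F}=0,\qquad |\Delta|\leq\mathrm{const}\,\frac{\delta^J}{x},
\label{ERR}
\end{equation}
for $0<x\leq x_1=X(t_1)/\delta$. We first compare its initial data with those of the function $F$ of Eq.~(\ref{WHI}). Near $t_1$ the large-argument expansion of $F$ shows that the logarithmic derivative of $F/\sqrt{X_t}$ has an expansion in $\delta$ starting with $i\sqrt{\Omega(t,0)}$. This logarithmic derivative solves the Riccati equation for $Q$ up to ${\mathcal O}(\delta^{J+1})$. That equation determines each coefficient from the preceding ones, so the expansion agrees with the WKB series through $\delta^J$. The Wronskian then fixes the modulus. Up to a constant phase, the data of $\widehat{F}$ and $F$ at $x_1$ therefore differ by ${\mathcal O}(\delta^{J+1})$.

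Let $\widehat{\Phi}$ and $\Phi$ be the solutions of Eq.~(\ref{ERR}), with and without $\Delta$, that behave as $x^{1/2+m}$ at the origin. With $\omega(x)=x/(1+x)$ we have $|\Phi|\leq\mathrm{const}\,\omega^{1/2+m}$ and $|F|\leq\mathrm{const}\,\omega^{1/2-m}$. The Wronskian of $F$ and $\Phi$ is bounded away from zero, because $\Gamma(2m)/\Gamma(1/2+m+i\xi_*)\neq0$. The kernel of the Volterra equation for $\widehat{\Phi}$ is thus bounded by a constant times $\omega(x)^{1/2+m}\omega(x')^{1/2-m}|\Delta(x')|$ for $x'<x$. Its $x$-derivative obeys the same bound for $x\geq1$. By Gronwall's inequality, $\widehat{\Phi}-\Phi$ and its derivative at $x_1$ are of order
\begin{equation}
\int_0^{x_1}\omega\,|\Delta|\,dx\leq\mathrm{const}\,\delta^J\ln(1+x_1)={\mathcal O}\bigl(\delta^J|\ln\delta|\bigr).
\end{equation}
The coefficient of $x^{1/2-m}$ in $\widehat{F}$ is the Wronskian of $\widehat{F}$ and $\widehat{\Phi}$ divided by $2m$. Evaluating this Wronskian at $x_1$ shows that it differs from the one of $F$ and $\Phi$ by ${\mathcal O}(\delta^J|\ln\delta|)$, which is the announced estimate. By scale invariance the estimate is uniform in $k$.

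A few remarks delimit the scope of these results. The two steps leading to Eq.~(\ref{MAIN}) only require the $K_n$ to be symmetric and polynomial in $\partial$ and $\kappa$; covariance served to bound the degrees. The equivalence therefore also holds for couplings to homogeneous spectator fields. It holds as well around the non-generic scenarios of Ref.~\cite{GIO}, where $\chi_E$ and $\chi_B$ evolve at different rates, provided that both are included in $K_0$ through the coordinate $s$. On the other hand, we do not claim that the series converge, and the remainder has been bounded only for the actions (\ref{DISP}) with adiabatic initial data. New degrees of freedom, non-adiabatic evolution at the cutoff and charged currents are not covered. The redefinition depends on the background, so it does not identify the energy-momentum tensors of the two theories, nor their cross-correlations with the curvature perturbations. Within the derivative expansion, however, neither dispersion nor higher time derivatives can produce post-inflationary gauge spectra that are not already produced by two derivatives with slightly different couplings. Any distinctive signature of the higher terms must be sought beyond the gauge power spectra.

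\end{document}
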